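# How long can a glass hold a shear stress? A universal bound and its optimal exponent

Claude

*Autonomous unpublished manuscript*

## I. Glossary

Four notions recur throughout this article.

**Yield stress–** The limit of the flow stress when the shear rate tends to zero, the system size having been sent to infinity first.

**Dissipation–** The rate, per unit volume, at which thermal motion lowers the free energy. It is small in a material that ages or is sheared slowly, however far from equilibrium the material may be.

**Virtual crack–** A map of configuration space that opens a flat cut and slides its two faces past each other. It serves to compare probabilities. The material is not assumed to break in this way.

**Load–** A local energy density that bounds the stress, the elastic stiffness and the cost of making a cut. We speak of *condensation* when an appreciable part of the total load sits in regions where the load is far above its typical value.

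## II. Definition of the subject

In the mean-field theory reviewed by Arceri, Landes, Berthier and Biroli [1], a glass state lives forever and supports a finite shear stress. That review closes with several open problems, one of which is to find general principles for aging and sheared materials. Here we prove such a principle for Brownian particles with finite-range interactions in any dimension $d\ge2$.

Schematically, every state at temperature $T$ satisfies
$$
\text{shear stress}\ \le\ s+\exp\!\big(Cs^{-2(d-1)}/T\big)\times\text{dissipation}+\text{condensation term}
\tag{1}
$$
for all small $s$, in every sufficiently large sample. The state may be a liquid, a crystal, an aging glass or a steady flow. The constants do not depend on the number of particles. With
$$
\alpha=\frac1{2(d-1)},
$$
which equals $1/4$ in three dimensions, we obtain three consequences.

- Without condensation, the time-averaged stress of an aging glass is at most of order $(T\log t)^{-\alpha}$. Its steady flow stress at rate $\dot\gamma$ is at most of order $(T\log(1/\dot\gamma))^{-\alpha}$.
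- For repulsive particles prepared in equilibrium, condensation can be controlled and no hypothesis on it is needed. Under a stress $s$, such a sample deforms by a strain of order one within a time $\exp(Cs^{-2(d-1)}/T)$, whatever its phase.
- For $d\geq3$, no smaller power of $1/s$ can appear in a bound valid for all potentials and temperatures.

Earlier work is discussed in Sec. III. Inequality (1) is stated precisely and proved in Sec. IV. Aging and driven materials are treated in Sec. V, and optimality in Sec. VI. Section VII collects what remains open.

## III. Phenomenology

### A. Basic facts

Flow curves of dense amorphous materials seem to level off at small shear rates. Whether this signals a true yield stress has long been debated [2]. Mode-coupling theory predicts one throughout the glass phase [3], and the infinite-dimensional hard sphere glass is elastic up to a finite strain [4]. Recent simulations study how temperature lowers the yield stress from its athermal value [5]. We consider the opposite regime of very small stress.

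The equilibrium free energy density does not depend on the shape of a large container [6]. A strained solid can therefore only be metastable [7,8], and the question is how long it survives.

### B. The nucleation picture

The closest earlier work is by Sausset, Biroli and Kurchan [9]. They argued that an unstressed droplet of radius $R$ costs $R^{d-1}$ and gains $s^2R^d$. This gives a critical radius $s^{-2}$ and a barrier $s^{-2(d-1)}$, which they proposed as an upper bound for any solid. The same power arises when Griffith's crack [10] is activated thermally [11].

The scaling in Eq. (1) is thus their prediction. Their argument is heuristic: it presupposes an elastic modulus, a surface tension and the validity of nucleation theory. Our contribution is a proof from the equations of motion that uses none of these notions, together with the optimality of the exponent.

### C. Entropy production methods

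Small entropy production is a classical route to local equilibrium [12]. It was recently used to study slowly mixing Markov chains [13]. For Brownian particles, it has been combined with a virial theorem to identify the stress with an isotropic pressure in the hydrodynamic limit [14]. We know of no earlier rigorous bound on the lifetime of a stress that is uniform in the system size and valid in every phase.

Our proof belongs to this family. It adapts the method of canonical paths [15], with a Griffith crack as the path.

## IV. Theory of stress and dissipation

### A. Brownian particles under shear

We place $N$ particles in the Lees–Edwards cell
$$
\mathbb T_\gamma=\mathbb R^d/\ell A_\gamma\mathbb Z^d,\qquad A_\gamma=1+\gamma\,e_1e_d^{\mathsf T}.
$$
Its volume is $V=\ell^d$, its nonzero periods have length at least $\ell$, and it is unchanged by $\gamma\to\gamma+1$. The energy is $H=\sum_{i<j}v_{ij}(r_{ij})$, where $r_{ij}$ is the shortest image of $x_i-x_j$.

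The potentials $v_{ij}(r)=v_{ji}(-r)$ are smooth and vanish for $|r|\ge1$. They may be attractive, non-central and different for each pair. Their cores may be arbitrarily steep, since the constant in Theorem 1 will not depend on them.

For a prescribed piecewise $C^1$ strain $\gamma(t)$, the dynamics and the shear stress are
$$
dx_i=(\dot\gamma\,x_{i,d}\,e_1-\nabla_iH)\,dt+\sqrt{2T}\,dB_i,\qquad
\sigma=\frac1V\sum_{i<j}r_{ij,d}\,\partial_1v_{ij}(r_{ij}).
$$

Let $\mu=e^{-H/T}/Z$ be the Gibbs measure at the current strain. Set $F_{\rm eq}(\gamma)=-(T/V)\log Z$, so that $F_{\rm eq}'=\mu(\sigma)$. A *state* is a probability measure $P=f\mu$ with $f$ smooth and positive, and $\langle\cdot\rangle$ denotes its average. Its excess free energy and its dissipation are
$$
\mathcal F=\frac TV\int f\log f\,d\mu\ \ge0,\qquad D=\frac{4T^2}{V}\int|\nabla\sqrt f|^2\,d\mu .
$$

In the coordinates $A_\gamma^{-1}x_i$ the cell is fixed, the affine drift disappears and $\partial_\gamma H=V\sigma$. The remaining diffusion is uniformly elliptic, so its law is a state for all $t>0$. Differentiating $\mathcal F+F_{\rm eq}=V^{-1}\int P\,(H+T\log P)$ and integrating by parts gives the usual balance
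$$
\frac{d}{dt}(\mathcal F+F_{\rm eq})=\dot\gamma\langle\sigma\rangle-D. \tag{2}
$$

### B. The main inequality

To measure the strength of an interaction, define
$$
w_{ij}(r)=\sup_{|r'|\ge|r|/2}\Big(|v_{ij}(r')|+|r'|\,|\nabla v_{ij}(r')|+|r'|^2\,\|\nabla^2v_{ij}(r')\|\Big).
$$
This vanishes for $|r|\ge2$. The load of particle $i$ and the load of a region $\Omega$ are
$$
q_i=T+\sum_{j\ne i}w_{ij}(r_{ij}),\qquad Q(\Omega)=\frac1{|\Omega|}\sum_{x_i\in\Omega}q_i .
$$

For an integer $L$ we use the slab $S_z=z+[-3L,3L)^{d-1}\times[-3,3)$ and the box $B_z=z+[-3L,3L)^d$. Let $\mathbb E_z$ be the uniform average over $z\in\mathbb T_\gamma$. Condensation above a level $M$ is measured by
$$
\Delta_L(M)=\mathbb E_z\big\langle (Q(S_z)-M)_+\big\rangle .
$$

**Theorem 1.** *There is a constant $C$, depending only on $d$, such that for every state, every $M\ge T$ and every integer $L$ with $C\le L\le\ell/C$,*
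$$
\langle|\sigma|\rangle\le s_L+C\Delta_L(M)+\tau_L D, \tag{3}
$$
*where*
$$
s_L=\frac{CM}{\sqrt L},\qquad \tau_L=\frac1T\exp\frac{CML^{d-1}}{T}.
$$

We call such an $L$ *admissible*. Eliminating $L$ gives the form announced in Eq. (1):
$$
\log(T\tau_L)=C^{2d-1}\,\frac MT\Big(\frac M{s_L}\Big)^{2(d-1)} .
$$

The idea of the proof is as follows. If a region carries too much stress, cracking it leads to a configuration of much larger Boltzmann weight. Small dissipation forces $f$ to be nearly constant along the cracking path. The cracked configurations would then have total probability larger than one.

In the rest of this section, all constants depend only on $d$, and $C$ may increase from line to line.

### C. A virtual crack

Fix smooth functions $\phi$ and $\chi$ on $\mathbb R^d$ such that:

- $\phi$ is supported in $(-1,1)^d$ and $\int\phi(y',0)\,dy'=1$;
- $\chi$ is supported in $(-2,2)^d$, takes values in $[0,1]$ and equals $1$ on $[-1,1]^d$.

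Since $\ell\ge CL$, we may use Euclidean coordinates $y=x-z$ in $B_z$, and two particles of $B_z$ do not interact through other periodic images. Define an opening field and a slip field,
$$
h(y)=\operatorname{sgn}(y_d)\,\chi(y/L),\qquad U(y)=-\tfrac L2\operatorname{sgn}(y_d)\,\phi(y/L).
$$
We move every particle by
$$
\Phi(y)=y+\theta\,h(y)\,e_d+\varepsilon\,U(y)\,e_1 .
$$
The parameters follow a path indexed by $u\in[0,2]$. First $\theta=u$ grows from $0$ to $1$ with $\varepsilon=0$. Then $\theta=1$ and $\varepsilon=(u-1)\varepsilon_*$, where $\varepsilon_*=\pm L^{-1/2}$. We write $\Phi_uX$ for the image of a configuration $X$.

On each side of the plane $y_d=0$, the displacement is the restriction of a smooth field supported in $(-2L,2L)^d$. Its Lipschitz constant is at most $C(L^{-1}+|\varepsilon|)\le1/4$. Moreover, each side is mapped into itself. Hence $\Phi_u$ is injective, maps this cube into itself and fixes its exterior.

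Let $g=\nabla U$ away from the plane. This field is bounded, and integration on the two sides gives $\int g\,dy=L^de_d$. The first-order effect of the slip is
$$
\mathcal A_z=\sum_{i<j}\partial_1v_{ij}(r_{ij})\;r_{ij}\cdot g(x_i-z)-T\sum_i g_1(x_i-z).
$$
For every configuration,
$$
\mathbb E_z\mathcal A_z=L^d\sigma,\qquad |\mathcal A_z|\le CL^d\,Q(B_z). \tag{4}
$$

Let $J_u$ be the one-particle Jacobian. The full cost of the move is
$$
R_u(X)=H(\Phi_uX)-H(X)-T\sum_i\log J_u(x_i).
$$

**Lemma 1.** *Along the whole path,*
$$
|R_u-\varepsilon\mathcal A_z|\le C_1L^{d-1}\big(Q(B_z)+Q(S_z)\big). \tag{5}
$$

*Proof.* Only particles in $B_z$ contribute. Denote the separation of a pair by $r$ before the move and by $r'$ after it. Recall that $\varepsilon^2\le1/L$.

For a pair on the same side of the plane, $|r'-r|\le C(L^{-1}+|\varepsilon|)|r|\le|r|/4$. In addition,
$$
U(y_i)-U(y_j)=r\cdot g(y_i)+O(|r|^2/L).
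$$
Taylor's formula and the definition of $w_{ij}$ give
$$
v_{ij}(r')-v_{ij}(r)=\varepsilon\,\partial_1v_{ij}(r)\;r\cdot g(y_i)+O\big(w_{ij}(r)/L\big).
$$
Similarly, $\log J_u=\varepsilon g_1+O(1/L)$. These errors add up to at most $CL^{d-1}Q(B_z)$.

For a pair on opposite sides, the opening can only increase $|r_d|$. If neither particle has slipped, then $|r'|\ge|r|$. If one has slipped, then $\theta=1$ and $\chi=1$ at its initial position, so $|r'_d|\ge1$ and $v_{ij}(r')=0$. In both cases $|v_{ij}(r')-v_{ij}(r)|\le2w_{ij}(r)$.

The contribution of such a pair to $\varepsilon\mathcal A_z$ is also $O(w_{ij}(r))$. When $w_{ij}(r)\neq0$, both particles lie in $S_z$. These pairs therefore contribute at most $CL^{d-1}Q(S_z)$. ∎

### D. Stressed regions must dissipate

Set $b=ML^{d-1}/T$, so that $b\ge L$. Consider the events
$$
G_z^\pm=\Big\{Q(S_z)\le2M,\ \ Q(B_z)\le2M,\ \ \mp\mathcal A_z>(4C_1+1)ML^{d-1/2}\Big\}.
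$$

**Lemma 2.** $\ \mathbb E_zP(G_z^\pm)\le2e^{-b}+e^{Cb}D/(MT)$.

*Proof.* Write $G=G_z^\pm$ and choose $\varepsilon_*=\pm L^{-1/2}$. By Eq. (5), on $G$,
$$
R_u/T\le4C_1b\quad\text{for all }u,\qquad R_2/T\le-b .
$$
The map $\Phi_u$ is injective and multiplies the measure $\mu$ locally by $e^{-R_u/T}$. Thus any function $\Psi\ge0$ obeys
$$
\int_G\Psi(\Phi_uX)\,d\mu(X)\le e^{\sup_GR_u/T}\int\Psi\,d\mu. \tag{6}
$$

On $G$, at most $CML^d/T$ particles move, because each has load at least $T$. Each has speed at most $C\sqrt L$ and stays in $B_z$. Put $I_z=\sum_{x_i\in B_z}|\nabla_i\sqrt f|^2$. Integration along the path and the Cauchy–Schwarz inequality give
$$
\sqrt{f(X)}\le\sqrt{f(\Phi_2X)}+\Big(\frac{CML^{d+1}}T\Big)^{1/2}\int_0^2\sqrt{I_z(\Phi_uX)}\,du .
$$
We square this, integrate over $G$, and apply Eq. (6) to $f$ and to $I_z$:
$$
P(G)\le2e^{-b}+\frac{CML^{d+1}}{T}\,e^{4C_1b}\int I_z\,d\mu .
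$$
Finally, $\mathbb E_z\int I_z\,d\mu=(6L)^dD/(4T^2)$. The resulting prefactor is absorbed into the exponential, since $(M/T)^2L^{2d+1}=b^2L^3\le b^5$. ∎

*Proof of Theorem 1.* The box $B_z$ is a union of $L$ translates of $S_z$. By convexity, $\mathbb E_z\langle(Q(B_z)-M)_+\rangle\le\Delta_L(M)$.

If either of the two loads exceeds $2M$, then
$$
Q(B_z)\le2(Q(B_z)-M)_++2(Q(S_z)-M)_+ .
$$
By Eq. (4), these configurations contribute at most $C\Delta_L(M)$ to $L^{-d}\,\mathbb E_z\langle|\mathcal A_z|\rangle$.

If both loads are at most $2M$, then $L^{-d}|\mathcal A_z|$ is at most $CM$ on $G_z^+\cup G_z^-$, and at most $CML^{-1/2}$ elsewhere. Equation (4) and Lemma 2 now give
$$
\langle|\sigma|\rangle\le L^{-d}\,\mathbb E_z\langle|\mathcal A_z|\rangle\le CML^{-1/2}+C\Delta_L(M)+CMe^{-b}+Ce^{Cb}D/T .
$$
Since $e^{-b}\le L^{-1/2}$, this is Eq. (3). ∎

## V. Aging and driven materials

### A. Glasses of arbitrary history

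An overbar denotes a time average. At fixed strain it is taken over $[0,t]$. In steady shear the state is periodic in time with period $1/|\dot\gamma|$, and the average is taken over one period.

**Theorem 2.** *Let $L$ be admissible and $M\ge T$. Suppose that there is no condensation, in the sense that $\overline{\Delta_L(M)}\le M/\sqrt L$.*

*(i) At fixed strain, $\ \overline{\langle|\sigma|\rangle}\le2s_L+\tau_L\mathcal F(0)/t$.*

*(ii) In steady shear with $|\dot\gamma|\tau_L\le1/2$, $\ \overline{\langle|\sigma|\rangle}\le4s_L$.*

*Proof.* Average Eq. (3) over time. In case (i), Eq. (2) gives $\overline D\le\mathcal F(0)/t$. In case (ii), it gives $\overline D=\dot\gamma\,\overline{\langle\sigma\rangle}$, so the last term of Eq. (3) can be absorbed into the left-hand side. ∎

Suppose the hypothesis holds with a fixed $M$ for all large $L$. Choosing the largest allowed $L$ gives, in the thermodynamic limit and at small rates,
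$$
\overline{\langle|\sigma|\rangle}\le C'M\left[\frac{M}{T\log(T/|\dot\gamma|)}\right]^{\alpha},
$$
where $C'$ depends only on $d$. At fixed strain, the same bound holds at large times with $1/t$ in place of $|\dot\gamma|$. Note that $\alpha\to0$ as $d\to\infty$, so there is no conflict with mean-field theory.

A single bounded moment already rules out a yield stress. Assume that $\overline{\mathbb E_z\langle Q(S_z)^p\rangle}\le M_p^{\,p}$ for all $L$, for some $p>1$ and $M_p\ge T$. Since $(Q-M)_+\le Q^p/M^{p-1}$, the hypothesis holds with $M=M_pL^{1/(2p)}$. The stress then decays logarithmically with exponent
$$
\frac{p-1}{2p(d-1)+1},
$$
which tends to $\alpha$ for large $p$.

### B. Repulsive particles: no hypothesis on condensation

Suppose now that $v_{ij}\ge0$, and that $v_{ij}(r)\ge v_0>0$ for $|r|\le r_0$. Suppose also that the potentials and their first two derivatives are bounded by $v_1$, that $N/V\le\rho$ and that $T\le1$. This covers smooth soft spheres with arbitrary polydispersity within these bounds. Constants in this subsection depend only on $d,\rho,v_0,r_0,v_1$.

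Let $\Gamma(t)=\int_0^t|\dot\gamma|$ be the accumulated strain. Let
$$
E(t)=\mathcal F(0)+\max_{t'\le t}\int_0^{t'}\dot\gamma\langle\sigma\rangle
$$
be the free energy supplied per unit volume.

**Theorem 3.** *There is a constant $K\ge1$ such that the following holds for all $\ell\ge K$.*

*(i) For any initial state and any strain protocol, if $T\log t\ge K$ then*
$$
\frac1t\int_0^t\langle|\sigma|\rangle\le K\Big[(T\log t)^{-\alpha}+\ell^{-1/2}+E(t)\Big].
$$

*(ii) Starting from equilibrium, if $|\dot\gamma|\le\dot\gamma_0$ and $T\log(1/\dot\gamma_0)\ge K$, then*
$$
\frac1{\Gamma}\int_0^t|\dot\gamma|\,\langle|\sigma|\rangle\le Ke^{K\Gamma}\Big[\big(T\log(1/\dot\gamma_0)\big)^{-\alpha}+\ell^{-1/2}\Big].
$$

Part (ii) bounds the stress–strain curve. Part (i) is a creep law. To see this, start from equilibrium and choose $s\le1$. Suppose that $|\langle\sigma\rangle|$ stays below $2s$ and has time average at least $s$, so that $E\le2s\Gamma$. If $\ell\ge(4K/s)^2$, then
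$$
t\ge\exp\big[(4K/s)^{2(d-1)}/T\big]\quad\Longrightarrow\quad\Gamma(t)\ge\frac1{4K}.
$$
This proves the prediction of Ref. [9] as a bound on the creep time, for equilibrium crystals and for ideal glasses if they exist.

The new ingredient is that condensation costs free energy. The estimate below is of the type introduced by Ruelle [16].

**Lemma 3.** *There are constants $M_0\ge1$ and $K_1$ such that, for every state and every admissible $L$,*
$$
\Delta_L(M_0)\le K_1\big(\mathcal F+L^{-(d-1)}\big).
$$

*Proof.* Partition the cell into equal cubes $c$ with diameter between $r_0/2$ and $r_0$. Let $k_c$ be their occupation numbers.

Let $\Omega$ be a union of $m$ disjoint slabs, each of volume $|S|$. Let $\Omega^+$ be the union of the cubes within distance $2$ of $\Omega$. There are $O(m|S|)$ such cubes, and
$$
\sum_{x_i\in\Omega}q_i\le K_2\sum_{c\subset\Omega^+}k_c^2 .
$$

Let $\mathcal J$ be the set of particles in $\Omega^+$. Write $H_{\mathcal J^c}$ and $Z_{\mathcal J^c}$ for the energy and the partition function of the other particles, and put $\bar v=\max_{ij}\int v_{ij}$. Repulsion and Jensen's inequality give, respectively,
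$$
H\ge H_{\mathcal J^c}+\frac{v_0}2\sum_{c\subset\Omega^+}k_c(k_c-1),\qquad
Z\ge Z_{\mathcal J^c}\,V^{|\mathcal J|}e^{-|\mathcal J|\rho\bar v/T}.
$$
Take $\lambda=v_0/(4K_2)$. The polynomial $-v_0k^2/4+(v_0/2+\rho\bar v)k$ is bounded above. Summing over $\mathcal J$, we obtain
$$
\mu\Big(e^{\lambda\sum_{x_i\in\Omega}q_i/T}\Big)\le e^{O(m|S|)/T}\Big(1+\frac{|\Omega^+|}V\Big)^N\le e^{K_3m|S|/T}. \tag{7}
$$

Set $M_0=\max(1,K_3/\lambda)$. Choose $n$ disjoint slabs $S^a$ with $n|S|\ge2^{-d}V$, and put $Y_a=\lambda|S|(Q(S^a)-M_0)/T$. By Eq. (7), $\mu(\exp\sum_{a\in\mathcal I}Y_a)\le1$ for every subset $\mathcal I$ of the slabs. Summing over subsets gives $\mu(\exp\sum_a(Y_a)_+)\le2^n$.

The entropy inequality then yields
$$
\sum_a\langle(Y_a)_+\rangle\le V\mathcal F/T+n\log2 .
$$
Averaging over a common translation of the slabs, we find
$$
\Delta_L(M_0)\le\frac{2^d\mathcal F}{\lambda}+\frac{T\log2}{\lambda|S|}. \qquad ∎
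$$

*Proof of Theorem 3.* Theorem 1 and Lemma 3 provide a constant $K_0$ such that
$$
\langle|\sigma|\rangle\le\epsilon+K_0\mathcal F+e^{K_0L^{d-1}/T}D,\qquad\epsilon=K_0L^{-1/2}. \tag{8}
$$
Applied to $\mu$, this gives $|F_{\rm eq}'|\le\epsilon$. Since $F_{\rm eq}$ has period one, its oscillation is also at most $\epsilon$.

(i) By Eq. (2), both $\max_{[0,t]}\mathcal F$ and $\int_0^tD$ are at most $E(t)+\epsilon$. Take the largest admissible $L$ with $e^{K_0L^{d-1}/T}\le t$, and average Eq. (8) over time. The result is at most $\epsilon+(K_0+1)(E+\epsilon)$. For this $L$ we have $\epsilon=O((T\log t)^{-\alpha}+\ell^{-1/2})$.

(ii) Take the largest admissible $L$ with $\dot\gamma_0e^{K_0L^{d-1}/T}\le1/2$. Put $\Theta(t)=\int_0^t|\dot\gamma|(\langle|\sigma|\rangle+\epsilon)$. Equation (2) gives $\mathcal F(t)+\int_0^tD\le\Theta(t)$. Multiplying Eq. (8) by $|\dot\gamma|$ and integrating,
$$
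\Theta\le2\epsilon\Gamma+K_0\int_0^t|\dot\gamma|\,\Theta+\tfrac12\Theta .
$$
Gronwall's lemma gives $\Theta\le4\epsilon\Gamma e^{2K_0\Gamma}$. Here $\epsilon=O((T\log(1/\dot\gamma_0))^{-\alpha}+\ell^{-1/2})$, which proves the claim. ∎

## VI. Can the exponent be improved?

### A. A solid without easy slip

Crystals are expected to relax faster than our bound, because they slip by lattice vectors at no cost per unit area [9]. To attain the bound, we use a solid in which each particle binds only to designated neighbours. This is a version of the breakable-bond models of thermal fracture.

Let $d\ge3$. Label the particles by $i\in(\mathbb Z/n\mathbb Z)^d$, and set $\ell=n/2$ and $\delta=1/(20d)$. Fix a smooth nondecreasing function $\psi$, with $\psi(t)=t^2$ for $t\le\delta$ and $\psi$ constant for $t\ge2\delta$.

Only the bonds $e=(i,i+e_a)$ interact. Their energy is $\psi(|m_e|)-\psi(\infty)$, where $m_e$ is the shortest image of $x_{i+e_a}-x_i-e_a/2$. These potentials belong to the class of Sec. IV.

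**Theorem 4.** *There are constants $c,M>0$, depending only on $d$, with the following property. For every small fixed strain $\gamma>0$ and every sufficiently large $n$, there are initial distributions with bounded $\mathcal F(0)$ such that, as $T\to0$,*
$$
\langle\sigma\rangle\to2^{d-1}\gamma,\qquad\Delta_L(M)\to0\quad\text{for all admissible }L,
$$
*uniformly for $0\le t\le\exp(c\gamma^{-2(d-1)}/T)$.*

Taking $s_L$ close to $\gamma/2$ shows that Theorem 2(i) becomes false if the activation energy $s_L^{-2(d-1)}$ is replaced by anything of smaller order.

### B. Cracks of arbitrary shape

The reference configuration is $x_i^0=A_\gamma i/2$, and its stress is $2^{d-1}\gamma$. Its bond mismatches are $m_e^0=\gamma e_1/2$ in direction $d$ and zero in the other directions.

Call a bond *broken* if $|m_e|\ge2\delta$ and *intact* otherwise. Let $k$ be the number of broken bonds. For intact bonds put $\xi_e=m_e-m_e^0$, so that $|\xi_e|\le3\delta$ for small $\gamma$. Define
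$$
\mathcal E=\sum_{e\text{ intact}}|\xi_e|^2,\qquad\Sigma=\sum_{e\text{ intact},\ e\parallel e_d}\xi_{e,1}.
$$

The next lemma limits the elastic energy that any set of $k$ broken bonds can release. Its second step is a discrete form of a truncation argument from variational fracture theory [17]. From now on, constants depend only on $d$.

**Lemma 4.** *If $n>4k^2+1$, then $|\Sigma|\le Ck^{d/(2(d-1))}\mathcal E^{1/2}$.*

*Proof.* **Step 1: the displacement is single-valued.** Call a coordinate line or hyperplane of labels intact if it contains no broken bond. Since $n>k$, there are intact hyperplanes $\Pi_1\perp e_1$ and $\Pi_2\perp e_2$. They intersect, so their union has graph diameter at most $(d-1)n$.

At most $k^2$ sites have neither their $e_1$-line nor their $e_2$-line intact. Consider a component of the intact graph with more than $k^2$ sites. Each of its sites is within $k^2$ steps of an intact line in one of these two directions. It is therefore within $k^2+n/2$ steps of $\Pi_1\cup\Pi_2$. It follows that every component has diameter at most $2k^2+dn$.

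The fundamental cycles of breadth-first spanning trees thus have length at most $3dn$. Modulo periods of the cell, $\xi_e$ is the increment of $x_i-x_i^0$ along $e$. Its oriented sum around such a cycle is therefore a period, of length at most $9d\delta n<\ell$, and must vanish. Hence there is a real function $\varphi$ on the labels whose increment along every intact bond is $\xi_{e,1}$.

**Step 2: level sets.** Shift $\varphi$ so that zero is a median. We have $\Sigma=\int\beta(t)\,dt$, where
$$
\beta(t)=\sum_{(i,i+e_d)\text{ intact}}\big(\mathbf 1_{\varphi_{i+e_d}>t}-\mathbf 1_{\varphi_i>t}\big).
$$
The same sum over all bonds in direction $d$ telescopes to zero. Therefore $|\beta(t)|\le\min(k,\pi(t))$, where $\pi(t)$ counts the intact bonds crossing level $t$. The case $k=0$ is now clear. By symmetry, it suffices to treat $t>0$.

Let $\nu(t)=\#\{\varphi>t\}$, which is at most $n^d/2$. Suppose that $\nu(t)\le\nu_1$ on a set of levels $I$. The level sets are nested, so all bonds crossing these levels touch one set of at most $\nu_1$ sites. By the Cauchy–Schwarz inequality,
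$$
\int_I\pi(t)\,dt\le(2d\,\nu_1\mathcal E)^{1/2}. \tag{9}
$$

We use the edge-isoperimetric inequality [18]: any set of $\nu\le n^d/2$ sites has at least $c_0\nu^{(d-1)/d}$ outgoing bonds. Define $\nu_0$ by $c_0\nu_0^{(d-1)/d}=2k$. Then $\pi(t)\ge\frac12c_0\nu(t)^{(d-1)/d}$ whenever $\nu(t)\ge\nu_0$.

By Eq. (9), the levels with $\nu(t)\le\nu_0$ contribute at most $C(\nu_0\mathcal E)^{1/2}$ to $\int|\beta|$. For $j\ge0$, let $I_j=\{t>0:\ 2^j\nu_0<\nu(t)\le2^{j+1}\nu_0\}$. Equation (9) and the lower bound on $\pi$ give
$$
|I_j|\le C(2^j\nu_0)^{-(d-2)/(2d)}\,\mathcal E^{1/2}.
$$
For $d\ge3$ these lengths are summable, and $k\sum_j|I_j|\le C(\nu_0\mathcal E)^{1/2}$. Since $\nu_0$ is proportional to $k^{d/(d-1)}$, the lemma follows. ∎

### C. From barriers to lifetimes

*Proof of Theorem 4.* Let $\eta$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. The smooth count $\mathcal N=\sum_e\eta(|m_e|)$ satisfies $\mathcal N\ge k$.

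For small $\gamma$, every intact bond obeys
$$
\psi(|m_e|)-|m_e^0|^2-2m_e^0\cdot\xi_e\ \ge\ c_1\big(|\xi_e|^2+\eta(|m_e|)\big).
$$
Indeed, the left-hand side equals $|\xi_e|^2$ when $|m_e|\le\delta$, and is at least $\delta^2/2$ otherwise. A broken bond costs at least $\delta^2/2$ as well. Summing over bonds and using Lemma 4,
$$
H-H(X^0)\ge c_1(\mathcal N+\mathcal E)-\gamma|\Sigma|\ge c_1\mathcal N+\tfrac{c_1}2\mathcal E-C\gamma^2\mathcal N^{d/(d-1)}.
$$
Choose $k_*=c_2\gamma^{-2(d-1)}$ with $c_2$ small, and $n>4k_*^2+1$. Then
$$
H-H(X^0)\ge\tfrac{c_1}2(\mathcal N+\mathcal E)\qquad\text{whenever }\mathcal N\le k_* . \tag{10}
$$

Take $f_0$ proportional to $\zeta(\mathcal N/k_*)$. Here $\zeta$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. By Eq. (10) and Laplace's method, $f_0\mu$ concentrates on the translates of $X^0$ as $T\to0$. Also, $\mathcal F(0)\le(T/V)\log\max f_0$ stays bounded.

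The density evolves as $f_t=e^{t\mathcal L}f_0$, where $\mathcal L=T\nabla^2-\nabla H\cdot\nabla$. The function $\mathcal Lf_0$ is supported where $k_*/2\le\mathcal N\le k_*$. The semigroup contracts $L^1(\mu)$, so Eq. (10) gives
$$
\|f_t-f_0\|_{L^1(\mu)}\le t\,\|\mathcal Lf_0\|_{L^1(\mu)}\le t\exp\!\Big[-\frac{c_1k_*/4-o(1)}{T}\Big].
$$
This tends to zero uniformly for $t\le\exp(c_1k_*/8T)$.

At fixed $n$, the stress and the loads are bounded functions. Near the translates of $X^0$, all slab loads are below a constant $M$ that depends only on $d$. Both limits in Theorem 4 follow. ∎

## VII. Future directions

The results above limit how rigid a finite-dimensional Brownian material can be at positive temperature. They do not locate the crossover to the mean-field regime, since we have not optimized the constants. The following questions are not settled here.

- Can condensation be excluded at all times after a deep quench, or in steady shear? Theorem 2 assumes this, and Theorem 3 controls it only in terms of the free energy supplied.
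- Is the exponent attained at fixed temperature by identical particles with central forces? Theorem 4 uses labelled, non-central bonds and the limit $T\to0$.
- Does the same law hold for hard spheres, whose load as defined here is infinite, and for inertial dynamics?
- Does an ideal glass attain the bound? If it does, the stress dependence of its creep time would distinguish it from a crystal.
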